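\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Aut}{Aut}

\title{Cancellative semigroups and Pansu's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigorchuk asked whether Pansu's theorem on the growth of groups extends to cancellative semigroups of polynomial growth. We show that it does: every growth function of such a semigroup has the form $cn^d+O(n^{d-\delta})$ with $c,\delta>0$. Cancellation on one side is shown to be insufficient.

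More generally, if $\Omega$ is any compact set of positive measure in a locally compact group of polynomial growth, then $\vol(\Omega^n)\sim cn^d$ for some $c>0$ and some integer $d$. This was known for symmetric $\Omega$. The main step is a saturation theorem, which describes $\Omega^n$, up to a thin boundary layer, as the set of group elements in a slice of a cone in a Carnot group. Applications to vertex-transitive digraphs and to ergodic averages are also given.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

This paper is concerned with counting products in a group of polynomial growth when the factors come from a set that is not closed under inversion. The tools are drawn from convex geometry and from the geometry of Carnot groups.

The \emph{growth function} $\gamma(n)$ of a semigroup $S$ with a finite generating set $A$ counts the elements of $S$ that are products of at most $n$ elements of $A$. Suppose that $\gamma$ is bounded by a polynomial. If $S$ is a group and $A$ is symmetric, then $S$ is virtually nilpotent by Gromov's theorem~\cite{Gro81}, and $\gamma(n)\asymp n^d$ for an integer $d$, by the work of Bass~\cite{Bas72} and Guivarc'h~\cite{Gui73}. Pansu~\cite{Pan83} proved that $\gamma(n)/n^d$ then converges.

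Grigorchuk~\cite{Gri88} extended Gromov's theorem to semigroups: a finitely generated cancellative semigroup of polynomial growth embeds in its group of fractions, which is virtually nilpotent and has the same degree of growth. In his survey on Milnor's problem~\cite[Problem~2]{Gri14}, he asked whether $\gamma(n)/n^d$ converges in this setting too. Our first result answers this question, with an error term.

\begin{Theorem}\label{t:semigroups}
Let $S$ be a finitely generated cancellative semigroup of polynomial growth of degree $d$, and let $\gamma$ be its growth function with respect to any finite generating set. Then $\gamma(n)/n^d$ converges to some $c>0$. If the group of fractions of $S$ has a finite-index nilpotent subgroup of class at most $s$, where $s\ge1$, then
\[
\gamma(n)=cn^d+O\big(n^{d-\frac1{2s}}\big).
\]
\end{Theorem}

\noindent
Both cancellation laws are needed (Proposition~\ref{p:one-sided}).

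Theorem~\ref{t:semigroups} is a special case of a result on locally compact groups. Such a group $G$, with left Haar measure $\vol$, has \emph{polynomial growth} if $\vol(Q^n)$ is polynomially bounded for every compact set $Q$. If $G$ is also compactly generated, then there is an integer $d(G)$ such that $\vol(Q^n)\asymp n^{d(G)}$ for every compact symmetric generating neighbourhood $Q$ of the identity $e$.

\begin{Theorem}\label{t:main}
Let $G$ be a locally compact group of polynomial growth, let $\Omega\subseteq G$ be a compact set of positive measure, and let $H$ be the open subgroup generated by $\Omega$. Put $d:=d(H)-1$ if some continuous homomorphism $H\to\Z$ is equal to $1$ on all of $\Omega$, and $d:=d(H)$ otherwise.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item The ratio $\vol(\Omega^n)/n^d$ converges to some $c>0$.
\item If $G$ is discrete and has a finite-index nilpotent subgroup of class at most $s$, where $s\ge1$, then $\abs{\Omega^n}=cn^d+O(n^{d-1/(2s)})$.
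\item If $G$ is discrete and nilpotent of class at most $s$, where $s\geq 1$, then $\abs{\Omega^n}=cn^d+O(n^{d-1/s})$.
\end{enumerate}
\end{Theorem}

\noindent
For example, if $\Omega$ consists of the two standard generators of the discrete Heisenberg group, then $\abs{\Omega^n}=(n^3+5n+6)/6$, whereas the group has growth of degree $4$.

As consequences, we obtain the asymptotic size of forward balls in vertex-transitive digraphs of polynomial growth (Corollary~\ref{c:digraphs}), and a pointwise ergodic theorem along the powers of a non-symmetric set (Corollary~\ref{c:ergodic}).

The known proofs for symmetric sets first approximate a target element by a word, and then remove the error with a short extra word. Without inverses the second step fails, as the error need not be a product of generators at all. Our replacement is Proposition~\ref{p:balls}: a power of $\Omega$ of order $t$ contains a translate of a whole ball of radius $t$. It leads to our main technical result, Theorem~\ref{t:saturation}, which says that every group element lying deep enough inside a certain cone is \emph{exactly} a product of elements of $\Omega$.

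\subsection*{Related results}
Breuillard~\cite[Theorem~1.1]{Bre14} proved Theorem~\ref{t:main}(a) for symmetric generating sets, and showed that the convergence can be arbitrarily slow. For symmetric sets in discrete nilpotent groups, Stoll~\cite{Sto98} obtained the error term $O(n^{d-1})$ in class two. In class $s>2$, Breuillard and Le Donne~\cite{BLD13} obtained $O(n^{d-2/(3s)})$, and Gianella~\cite{Gia17} improved this to $O(n^{d-1/s})$. The approximation arguments of Sections~\ref{s:nilpotent} and~\ref{s:cone} adapt those of Pansu and Breuillard.

For a finite subset $\Omega$ of an abelian group, $\abs{\Omega^n}$ is eventually a polynomial by a theorem of Khovanskii~\cite{Kho92}. Theorem~\ref{t:saturation} is a non-commutative counterpart of the description of a subsemigroup of $\Z^m$ by the lattice points in its cone~\cite{Kho92,KK12}. In nilpotent groups, the principle that a subsemigroup is controlled by the convex hull of its image in the abelianisation is due to Bodart, Ciobanu and Metcalfe~\cite[Section~4]{BCM24} and, in an equivalent form, Shafrir~\cite{Sha24}. They show that the subsemigroup is a subgroup of finite index when the origin is interior to this hull. Here the hull may be in any position.

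\subsection*{Structure of the paper}
Section~\ref{s:nilpotent} compares long products in a nilpotent Lie group with products in the associated Carnot group. In Section~\ref{s:monoid} we assemble the powers of $\Omega$ into a graded monoid acting on a nilpotent Lie group, and in Section~\ref{s:cone} we find its limit cone. Section~\ref{s:saturation} contains the saturation theorem, from which Theorems~\ref{t:semigroups} and~\ref{t:main} are deduced in Section~\ref{s:volume}. The applications are in Section~\ref{s:applications}. Section~\ref{s:one-sided} treats one-sided cancellation and ends with a question.

\section{Long products in nilpotent Lie groups}\label{s:nilpotent}

\subsection{Preliminaries}
The facts in this subsection are standard; see~\cite{Gui73,Pan83} and~\cite[Section~2]{Bre14}.

Let $N$ be a simply connected nilpotent Lie group of class $s\ge1$, and let $K$ be a compact subgroup of $\Aut(N)$. We identify $N$ with its Lie algebra via the exponential map, so that the inverse of $x$ is $-x$ and $K$ acts linearly. Fix a $K$-invariant Euclidean norm $\norm{\cdot}$. Let $V_k$ be the orthogonal complement of the $(k+1)$-th term of the lower central series in the $k$-th term. Then $N=V_1\oplus\dots\oplus V_s$, and each $V_k$ is $K$-invariant. We write $x^{(k)}$ for the component of $x$ in $V_k$, and give weight $k$ to the coordinates on $V_k$. The \emph{dilation} $\delta_t$ multiplies $V_k$ by $t^k$. Its determinant is $t^D$, where
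\[
D:=\sum_{k=1}^s k\dim V_k .
\]

By the Baker--Campbell--Hausdorff formula, $(x\cdot y)^{(k)}$ is a polynomial in $x$ and $y$ of weighted degree at most $k$. Keeping only the terms of weighted degree exactly $k$ defines a second group law $*$ on $N$, with the same identity and inverses. The \emph{Carnot group} $(N,*)$ is generated by $V_1$, and the dilations and the elements of $K$ are automorphisms of it. Left and right translations for both laws have Jacobian $1$.

Let $\dist$ be the Carnot--Carath\'eodory metric of $(N,*)$ defined by the norm on $V_1$. It is invariant under $K$ and under left $*$-translations, and $\delta_t$ multiplies it by $t$. Put
\[
\abs x:=\dist(0,x)\qquad\text{and}\qquad U:=\{x\in N\mid\abs x\le1\},
\]
so that the closed ball of radius $t$ about $x$ is $x*\delta_tU$. We have $\abs x\asymp\max_k\norm{x^{(k)}}^{1/k}$, and $\dist(x,y)=O(\norm{x-y}^{1/s})$ on bounded sets.

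If $t\geq 1$ and $\abs x,\abs y=O(t)$, then $\delta_{1/t}(x\cdot y)$ and $\delta_{1/t}(x*y)$ are bounded and differ by $O(1/t)$ in norm. Hence
\begin{equation}\label{eq:two-laws}
\dist(x\cdot y,\,x*y)=O(t^{1-1/s}).
\end{equation}

\subsection{Comparing products}
The next lemma says that a long product is determined, up to a small error, by the path that it traces in $V_1$.

\begin{Lemma}\label{l:shadow}
Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ lie in a fixed bounded subset of $N$. Then $\abs{x_1\cdots x_n}=O(n)$. Moreover, if $E\ge1$ and
\[
\Big\lVert\sum_{i=1}^j\big(x_i^{(1)}-y_i^{(1)}\big)\Big\rVert\le E\qquad\text{for all }j\le n,
\]
then $\dist(x_1\cdots x_n,\,y_1*\dots*y_n)=O\big(n(E/n)^{1/s}\big)$.
\end{Lemma}

\begin{proof}
Sorting the terms of the group law by their weighted degree in $z$ gives
\[
(z\cdot x)^{(k)}=z^{(k)}+L_k(z)x^{(1)}+R_k(z,x).
\]
Here $L_k(z)\colon V_1\to V_k$ is a linear map whose entries are homogeneous of weighted degree $k-1$ in $z$, and $R_k$ has weighted degree at most $k-2$ in $z$. In particular, $L_1$ is the identity and $R_1=0$. The law $*$ has an expansion of the same form, with the same maps $L_k$.

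Let $z_j:=x_1\cdots x_j$ and $w_j:=y_1*\dots*y_j$, with $z_0=w_0=0$. By induction on $k$, the sequences $z_j^{(k)}$ and $w_j^{(k)}$ have increments of size $O(n^{k-1})$, and hence terms of size $O(n^k)$. This proves the first assertion.

We now show by induction on $k$ that $z_j^{(k)}-w_j^{(k)}=O(En^{k-1})$ for all $j\le n$. For $k=1$ this is the hypothesis. For $k\ge2$,
\begin{align*}
z_j^{(k)}-w_j^{(k)}={}&\sum_{i=1}^j\big(L_k(z_{i-1})-L_k(w_{i-1})\big)x_i^{(1)}\\
&+\sum_{i=1}^jL_k(w_{i-1})\big(x_i^{(1)}-y_i^{(1)}\big)+O(n^{k-1}).
\end{align*}
The map $L_k$ involves only components of weight less than $k$, so each term of the first sum is $O(En^{k-2})$ by the induction hypothesis. The sequence $L_k(w_i)$ has terms of size $O(n^{k-1})$ and increments of size $O(n^{k-2})$, so the second sum is $O(En^{k-1})$ by summation by parts. This completes the induction.

Thus $\delta_{1/n}z_n$ and $\delta_{1/n}w_n$ are bounded and differ by $O(E/n)$ in norm, which gives the second assertion.
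\end{proof}

\section{The graded monoid of a compact set}\label{s:monoid}

Until the end of Section~\ref{s:volume}, we fix $G$ and $\Omega$ as in Theorem~\ref{t:main}. Implied constants may depend on them, and on the group $N$ and its action chosen below. In the group $G\times\Z$, let
\[
T:=\Omega\times\{1\},\qquad \Sigma:=\bigcup_{n\ge0}T^n,\qquad\Gamma:=\langle T\rangle,
\]
and let $\ell\colon\Gamma\to\Z$ be the second projection. Then $T^n=\Sigma\cap\ell^{-1}(n)$ and $\vol(T^n)=\vol(\Omega^n)$. By the Steinhaus--Weil theorem, $T^2$ has non-empty interior. So $\Gamma$ is an open, compactly generated subgroup of polynomial growth. A \emph{word} is a finite sequence of elements of $T$, which we often identify with its product.

The first lemma rests on Ore's classical argument.

\begin{Lemma}\label{l:ore}
We have $\Gamma=\Sigma\Sigma^{-1}$. Moreover, for every compact set $Q\subseteq\Gamma$ there exists $a\in\Gamma$ such that $Qa\subseteq\Sigma$.
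\end{Lemma}

\begin{proof}
Suppose that $u\Sigma\cap v\Sigma=\emptyset$ for some $u,v\in\Sigma$. As $w$ runs through the $2^n$ formal products of length $n$ in $u$ and $v$, the sets $wT$ are pairwise disjoint. They all lie in $(T\cup\{u,v\})^{n+1}$, which contradicts polynomial growth. Hence $u^{-1}v\in\Sigma\Sigma^{-1}$ for all $u,v\in\Sigma$. So $\Sigma\Sigma^{-1}$ is a subgroup, and it equals $\Gamma$.

For finite $Q$ we argue by induction. If $Qa\subseteq\Sigma$ and $g\in\Gamma$, write $ga=uv^{-1}$ with $u,v\in\Sigma$; then $(Q\cup\{g\})av\subseteq\Sigma$. For compact $Q$, take a non-empty open set $W\subseteq\Sigma$ and a finite set $F\subseteq\Gamma$ with $Q\subseteq WF$. If $Fa\subseteq\Sigma$, then $Qa\subseteq W\Sigma\subseteq\Sigma$.
\end{proof}

We use the following structure theorem; for this formulation, see also~\cite[Theorem~3.16]{TT24}.

\begin{Theorem}[Losert~\cite{Los20}]\label{t:losert}
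Every compactly generated locally compact group $\Gamma$ of polynomial growth has a continuous proper homomorphism with cocompact image to a group $N\rtimes K$, where $N$ is a simply connected nilpotent Lie group, $K$ is a compact subgroup of $\Aut(N)$, and the induced homomorphism $\Gamma\to K$ has dense image.
\end{Theorem}

For discrete groups, more precise statements are classical. In case (b) of Theorem~\ref{t:main}, we take $N$ to be the Malcev completion of a torsion-free nilpotent normal subgroup of finite index in $\Gamma$, and $K$ can be taken to be finite~\cite[Section~3.1]{Dek96}. In case (c), we take $N$ to be the Malcev completion of $\Gamma$ modulo its torsion subgroup, and $K$ is trivial. In both cases, the class of $N$ is at most the given bound. Since the error terms only improve as $s$ decreases, we may let $s$ denote the class of $N$ from now on. Note that $N$ is non-trivial, because $\Gamma$ is not compact.

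Write the homomorphism as $g\mapsto(p(g),r(g))$. We call $r(g)$ the \emph{rotation} of $g$, and put
\[
b(g):=p(g)^{(1)},\qquad\abs g:=\abs{p(g)},\qquad B(t):=\{g\in\Gamma\mid\abs g\le t\}.
\]
The group $\Gamma$ acts properly and cocompactly on $N$ by $gx:=p(g)\cdot r(g)x$, and the sets $B(t)$ are compact. We have
\[
p(gh)=p(g)\cdot r(g)p(h),\qquad b(gh)=b(g)+r(g)b(h),\qquad\abs{g^{-1}}=\abs g .
\]
If $t\ge1$ and $\abs g,\abs h=O(t)$, then \eqref{eq:two-laws} gives
\begin{align}
\dist\big(p(gh),\,p(g)*r(g)p(h)\big)&=O(t^{1-1/s}),\label{eq:product}\\
\abs{g^{-1}h}&=\dist(p(g),p(h))+O(t^{1-1/s}).\label{eq:quotient}
\end{align}
Similarly, by cocompactness and \eqref{eq:two-laws}, every $x\in N$ with $\abs x=O(t)$ lies within distance $O(t^{1-1/s})$ of $p(\Gamma)$.

The action preserves a left-invariant Riemannian metric on $(N,\cdot)$. By the \v Svarc--Milnor lemma~\cite[Section~4.C]{CH16} and Guivarc'h's estimates~\cite{Gui73}, the word length of $g$ with respect to $T\cup T^{-1}$ is comparable to $\abs g$, up to an additive constant, and $d(\Gamma)=D$. In particular, $\ell(g)=O(1+\abs g)$.

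Finally, a word $g=g_1\cdots g_n$ satisfies
\begin{equation}\label{eq:word}
p(g)=x_1\cdots x_n,\qquad\text{where }x_j:=r(g_1\cdots g_{j-1})p(g_j).
\end{equation}
The $x_j$ lie in the compact set $Kp(T)$, and $x_1^{(1)}+\dots+x_j^{(1)}=b(g_1\cdots g_j)$. By Lemma~\ref{l:shadow}, we have $\abs g=O(n)$.

\begin{Lemma}\label{l:linear}
There is a $K$-invariant linear form $\lambda$ on $V_1$ such that $\ell=\lambda\circ b$.
\end{Lemma}

\begin{proof}
All limits in this proof are taken along a fixed non-principal ultrafilter on $\N$. For a sequence $(g_n)$ in $\Gamma$ with $\abs{g_n}=O(n)$, let
\[
x:=\lim\delta_{1/n}p(g_n)\qquad\text{and}\qquad F(x):=\lim\ell(g_n)/n .
\]
Every $x\in N$ arises in this way. If $(h_n)$ gives the same point $x$, then $\lim\abs{g_n^{-1}h_n}/n=0$ by \eqref{eq:quotient}, so $\lim(\ell(h_n)-\ell(g_n))/n=0$. Hence $F\colon N\to\R$ is well defined, and $F(x)=O(\abs x)$.

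The sets $r(B(t))$ converge to $K$ as $t\to\infty$. Given $\alpha\in K$, we can therefore multiply $g_n$ on the right by an element of $B(\sqrt n)$ to arrange that $\lim r(g_n)=\alpha$, and this does not change $x$. Now \eqref{eq:product} yields
\[
F(x*\alpha y)=F(x)+F(y)\qquad\text{for all }x,y\in N\text{ and }\alpha\in K.
\]
So $F$ is a continuous $K$-invariant homomorphism on $(N,*)$. That is, $F(x)=\lambda(x^{(1)})$ for a $K$-invariant linear form $\lambda$. The invariance makes $\lambda\circ b$ a homomorphism. Taking $g_n=g^n$, we get $\ell(g)=\lim\lambda(b(g^n))/n=\lambda(b(g))$.
\end{proof}

We extend $\lambda$ to $N$ by $\lambda(x):=\lambda(x^{(1)})$. It is a homomorphism for both group laws, and $\lambda(p(g))=\ell(g)$. Let $N_t$ be the affine hyperplane $\lambda^{-1}(t)$.

\section{Convex geometry and the limit cone}\label{s:cone}

\subsection{The set of velocities}
The closure of $r(\Sigma)$ is a closed submonoid of a compact group. It is therefore a subgroup, and so it equals $K$. By compactness, rotations can be corrected at bounded cost:
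\begin{equation}\label{eq:steer}
\parbox{0.84\textwidth}{for each $\varepsilon>0$ there exists $L$ such that, for all $\alpha,\beta\in K$, some word $w$ of length at most $L$ satisfies $\norm{\alpha r(w)-\beta}\le\varepsilon$.}
\end{equation}
Here we use the operator norm. If $K$ is finite, this also holds for $\varepsilon=0$.

\begin{Proposition}\label{p:velocities}
There is a $K$-invariant compact convex set $P\subseteq V_1\cap N_1$ with the following properties.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\arabic*)}]
\item The Euclidean Hausdorff distance $\eta_m$ between $\frac1m b(T^m)$ and $P$ tends to $0$.
\item If $T$ and $K$ are finite, then $\eta_m=O(1/m)$.
\item The set $P$ spans $V_1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\nu:=\dim V_1$, and let $M$ be the maximum of $\norm{b}$ on $T$.

\medskip
(1) Put $P_m:=\frac1m\Conv(Kb(T^m))$. These are $K$-invariant compact convex subsets of $N_1$, on which the norm is at most $M$. The formula for $b(gh)$ gives
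\[
(m+m')P_{m+m'}\subseteq mP_m+m'P_{m'} .
\]
By Fekete's lemma, the support functions of the $P_m$ converge pointwise to their infimum. As they are $M$-Lipschitz, the convergence is uniform on the unit sphere. Hence the $P_m$ converge in the Hausdorff metric to a $K$-invariant compact convex set $P$, which is contained in every $P_m$. In particular, all points of $\frac1mb(T^m)$ are within $o(1)$ of $P$.

Conversely, let $v\in P$. Fix $\varepsilon>0$, the corresponding $L$ from \eqref{eq:steer}, and an integer $q\ge1$. Since $v\in P_q$, Carath\'eodory's theorem gives a convex combination
\[
qv=\sum_{i=0}^\nu t_i\,\alpha_ib(g_i),\qquad\alpha_i\in K,\quad g_i\in T^q .
\]
Given $m$, let $J:=\lfloor m/(q+L)\rfloor$. We build a word from left to right. For each $i$ in turn, append $\lfloor t_iJ\rfloor$ blocks of the form $wg_i$. In each block, choose $w$ of length at most $L$ so that the whole prefix ending with $w$ has rotation within $\varepsilon$ of $\alpha_i$. Finally, append arbitrary letters to obtain a word $g$ of length exactly $m$.

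Each copy of $g_i$ contributes $\alpha_ib(g_i)+O(\varepsilon q)$ to $b(g)$. We have $Jq=m+O(mL/q+q)$, so there are $O(mL/q+q)$ other letters, and each of them contributes $O(1)$. Therefore
\[
\norm{b(g)/m-v}=O(\varepsilon+L/q+q/m),
\]
with a constant independent of $v,\varepsilon,L,q$ and $m$. Taking first $\varepsilon$ small, then $q$ large, and then $m$ large proves (1).

\medskip
(2) Call a word $w$ a \emph{loop} if $1\le\ell(w)\le\abs K$ and $r(w)=1$. Let $P'$ be the convex hull of the vectors $\alpha b(w)/\ell(w)$, for $\alpha\in K$ and $w$ a loop. Every word of length at least $\abs K$ has the form $uwu'$ with $w$ a loop, and then $b(uwu')=b(uu')+r(u)b(w)$. Deleting loops one at a time shows that all points of $b(T^m)$ are within $O(1)$ of $mP'$.

Conversely, write $v\in P'$ as a convex combination $\sum_{i=0}^\nu t_i\alpha_ib(w_i)/\ell(w_i)$. Take $L$ from \eqref{eq:steer} with $\varepsilon=0$. For $m\ge(\nu+1)L$, consider the word
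\[
u_0w_0^{n_0}\cdots u_\nu w_\nu^{n_\nu},\qquad n_i:=\big\lfloor t_i\big(m-(\nu+1)L\big)/\ell(w_i)\big\rfloor,
\]
where $u_i$ has length at most $L$ and the prefix ending with $u_i$ has rotation $\alpha_i$. Appending $O(1)$ letters gives $g\in T^m$ with $b(g)=mv+O(1)$. Thus $P'=P$, and (2) follows.

\medskip
(3) Let $W$ be the orthogonal complement of the span of $P$ in $V_1$, and let $b'$ be the projection of $b$ to $W$. As $W$ is $K$-invariant, $b'(gh)=b'(g)+r(g)b'(h)$. By (1), we have $b'=o(m)$ uniformly on $T^m$.

Take $L$ from \eqref{eq:steer} with $\varepsilon=\frac12$. Given $u\in\Sigma$, form the words $h_j=w_1u\cdots w_ju$, where each $w_i$ has length at most $L$ and the prefix ending with $w_i$ has rotation within $\frac12$ of the identity. Then
\[
\norm{b'(h_j)-jb'(u)}\le j\big(\tfrac12\norm{b'(u)}+ML\big).
\]
Since $\ell(h_j)\le j(L+\ell(u))$, we have $b'(h_j)=o(j)$, and hence $\norm{b'(u)}\le2ML$. So $b'$ is bounded on $\Sigma$, and therefore on $\Gamma=\Sigma\Sigma^{-1}$. But by cocompactness, $b(\Gamma)$ comes within a fixed distance of every point of $V_1$. This forces $W=0$.
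\end{proof}

\subsection{The limit cone}
Let $\cC\subseteq N$ be the closure of the set of products
\begin{equation}\label{eq:broken}
t_1v_1*\dots*t_qv_q,\qquad q\ge1,\quad t_i\ge0,\quad v_i\in P.
\end{equation}
It is a closed submonoid of $(N,*)$, invariant under $K$ and under dilations. The value of $\lambda$ on \eqref{eq:broken} is $t_1+\dots+t_q$, so $\lambda\ge0$ and $\abs x=O(\lambda(x))$ on $\cC$. The slices $\cC_t:=\cC\cap N_t$ are therefore compact. They satisfy $\cC_0=\{0\}$ and $\cC_t=\delta_t\cC_1$ for $t>0$.

The next lemma is a case of Krener's theorem~\cite{Kre74}. We include the short proof.

\begin{Lemma}\label{l:interior}
There exists $y\in N$ such that $U*y*U\subseteq\cC$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{p:velocities}(3), the set $P$ contains a basis of $V_1$. The lines through these vectors generate $(N,*)$. So $N$ is covered by the images of countably many polynomial maps $\R^q\to N$ of the form $(t_1,\dots,t_q)\mapsto t_1v_1*\dots*t_qv_q$, with $v_i\in P$. By Sard's theorem, one of these maps is a submersion at some point. Being polynomial, it is a submersion on a dense set, and in particular at a point with positive coordinates. Hence $\cC$ has an interior point $y_0$. For small $\varepsilon>0$ we have $\delta_\varepsilon U*y_0*\delta_\varepsilon U\subseteq\cC$, and we take $y:=\delta_{1/\varepsilon}y_0$.
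\end{proof}

We fix such a point $y$. Since $U$ and $\cC$ are $K$-invariant, every point of $Ky$ has the same property.

\begin{Proposition}\label{p:shape}
The Hausdorff distance $h_n$ between $p(T^n)$ and $\cC_n$, for the metric $\dist$, is $o(n)$. It is $O(n^{1-1/(2s)})$ in case {\normalfont(b)} of Theorem~\ref{t:main}, and $O(n^{1-1/s})$ in case {\normalfont(c)}.
\end{Proposition}

\begin{proof}
Say that a word $g_1\cdots g_n$ \emph{tracks} a sequence $v_1,\dots,v_n$ in $P$ \emph{with error} $E$ if
\[
\norm{b(g_1\cdots g_j)-(v_1+\dots+v_j)}\le E\qquad\text{for all }j\le n.
\]

\emph{Claim.} There is $E=E(n)\ge1$ such that, with error $E$, every word of length $n$ tracks some sequence, and every sequence of length $n$ is tracked by some word. We can take $E=o(n)$ in general, $E=O(\sqrt n)$ in case (b), and $E=O(1)$ in case (c).

\smallskip
Cut $\{1,\dots,n\}$ into blocks of length $m:=\lfloor\sqrt n\rfloor$ and a shorter remainder, on which we make arbitrary choices. A block $u$ of a given word contributes $\alpha b(u)$ to $b$, for some $\alpha\in K$. This is within $m\eta_m$ of $mv$ for some $v\in P$, and we let the sequence equal $v$ on that block. Conversely, given a sequence, we choose the word block by block. If the sequence has average $v\in P$ on the next block, and the word chosen so far has rotation $\alpha$, we append $u\in T^m$ with $\norm{b(u)-m\alpha^{-1}v}\le m\eta_m$. In both directions the error is $O(m+n\eta_m)$. By Proposition~\ref{p:velocities}, this is $o(n)$ in general and $O(\sqrt n)$ in case (b).

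In case (c), $K$ is trivial, $T$ is finite and $P=\Conv(b(T))$. Every word tracks the sequence $b(g_j)$ exactly. For the converse we use greedy rounding, as in the chairman assignment problem~\cite{Tij80}. Write each $v_j$ as a convex combination $\sum_{\tau\in T}t_{j,\tau}b(\tau)$, and let $g_j$ be a letter $\tau$ that maximises
\[
\sum_{i\le j}t_{i,\tau}-\#\{i<j\mid g_i=\tau\}.
\]
These numbers sum to $1$, so the largest is positive. By induction, the numbers $\sum_{i\le j}t_{i,\tau}-\#\{i\le j\mid g_i=\tau\}$ all exceed $-1$. As they sum to $0$, they are bounded by $\abs T$ in absolute value. This proves the claim.

\smallskip
If $g\in T^n$ tracks $v_1,\dots,v_n$, then by \eqref{eq:word} and Lemma~\ref{l:shadow}, the point $p(g)$ is within $O(n(E/n)^{1/s})$ of $v_1*\dots*v_n\in\cC_n$. In the other direction, the products \eqref{eq:broken} with $t_1+\dots+t_q=n$ are dense in $\cC_n$. Subdividing the factors, we can write any such product as $y_1*\dots*y_n$, with $y_j\in\cC_1$ and $y_j^{(1)}\in P$. If $g\in T^n$ tracks the sequence $y_j^{(1)}$, then Lemma~\ref{l:shadow} places $p(g)$ within $O(n(E/n)^{1/s})$ of this product. So $h_n=O(n(E/n)^{1/s})$, as required.
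\end{proof}

Put $\omega(0):=1$ and $\omega(n):=n^{1-1/s}+\max_{1\le m\le n}h_m$ for $n\ge1$. The function $\omega$ is non-decreasing, and it satisfies the bounds stated for $h_n$ in Proposition~\ref{p:shape}. By that proposition and \eqref{eq:quotient}, there is a constant $M_0\ge1$ such that, for all $g\in\Gamma$,
\begin{equation}\label{eq:approximate}
p(g)\in\cC\quad\Longrightarrow\quad g\in\Sigma\,B\big(M_0\,\omega(\ell(g))\big).
\end{equation}

\section{Saturation of the cone}\label{s:saturation}

The implication \eqref{eq:approximate} represents elements of the cone only approximately. To obtain exact representations, we first show that $\Sigma$ contains large balls at the right distance from the identity. The idea is to halve the error repeatedly, leaving room in advance for all later corrections.

\begin{Proposition}\label{p:balls}
For every $t\ge1$ there exists $a_t\in\Sigma$ such that $\ell(a_t)=O(t)$ and $B(t)a_t\subseteq\Sigma$.
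\end{Proposition}

\begin{proof}
Choose $c_t\in\Gamma$ with $\dist(p(c_t),\delta_ty)=O(t^{1-1/s})$. Then $\abs{c_t}$ and $\ell(c_t)$ are $O(t)$. For $g\in B(t)$, the estimate \eqref{eq:product} and the invariance of $\dist$ give
\[
\dist\big(p(gc_t),\,p(g)*r(g)\delta_ty\big)=O(t^{1-1/s}).
\]
For large $t$ this distance is at most $t$, and hence
\[
p(gc_t)\in\delta_t\big(U*r(g)y*U\big)\subseteq\cC .
\]
As $\ell(gc_t)=O(t)$, we have $\omega(\ell(gc_t))=o(t)$, uniformly in $g\in B(t)$. By \eqref{eq:approximate}, there exists $t_0\ge2$ such that
\[
B(t)c_t\subseteq\Sigma\,B(t/2)\qquad\text{for all }t>t_0 .
\]

Lemma~\ref{l:ore} provides $a\in\Gamma$ with $B(t_0)a\subseteq\Sigma$. Put $a_t:=a$ for $1\le t\le t_0$, and $a_t:=c_ta_{t/2}$ for $t>t_0$. For $t>t_0$ we get, by induction,
\[
B(t)a_t\subseteq\Sigma\,B(t/2)\,a_{t/2}\subseteq\Sigma .
\]
In particular $a_t\in\Sigma$, since $e\in B(t)$. Finally, $\ell(a_t)=\ell(a)+O(t+t/2+t/4+\cdots)=O(t)$.
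\end{proof}

\begin{Theorem}\label{t:saturation}
For every sufficiently large constant $M$, the following hold for all $n\ge1$ and all $g\in\Gamma$ with $\ell(g)=n$.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item If $g\in T^n$, then $p(g)$ is within distance $M\omega(n)$ of $\cC$.
\item If the ball of radius $M\omega(n)$ about $p(g)$ is contained in $\cC$, then $g\in T^n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{p:shape}. For (b), let $t:=M_0\omega(n)$, and take $a_t$ from Proposition~\ref{p:balls}. Since $a_t$ is a word of length $O(t)$, we have $\abs{a_t^{-1}}=O(\omega(n))$. Also $\abs g=O(n)$, because $p(g)\in\cC_n$. Hence \eqref{eq:product} gives
\[
\dist\big(p(ga_t^{-1}),p(g)\big)\le\abs{a_t^{-1}}+O(n^{1-1/s})=O(\omega(n)),
\]
with a constant that does not depend on $M$. If $M$ exceeds this constant, then $p(ga_t^{-1})\in\cC$. In particular, $0\le\ell(ga_t^{-1})\le n$. By \eqref{eq:approximate} and the monotonicity of $\omega$, we have $ga_t^{-1}\in\Sigma\,B(t)$. Therefore
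\[
g\in\Sigma\,B(t)\,a_t\subseteq\Sigma,
\]
and $g\in T^n$ because $\ell(g)=n$.
\end{proof}

\section{Volume asymptotics (Proof of Theorems~\ref{t:semigroups} and~\ref{t:main})}\label{s:volume}

We compare $\vol(T^n)$ with the measure of $\cC_n$. No regularity of the boundary of $\cC$ is needed, since the boundary layer is trapped between two translates of $\cC$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\leb$ denote Euclidean measure on the hyperplanes $N_t$ (counting measure if $\dim N=1$). Right $*$-translations and the elements of $\Gamma$ have Jacobian $\pm1$ and change $\lambda$ by a constant. So they map these hyperplanes to one another, preserving $\leb$. Moreover,
\[
\leb(\cC_t)=t^{D-1}\leb(\cC_1)\qquad\text{for }t>0.
\]
The number $\leb(\cC_1)$ is finite because $\cC_1$ is compact, and positive because $\cC$ has interior points.

\medskip
\emph{Step 1: spreading $T^n$ over $N_n$.}
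Let $\Gamma_n:=\ell^{-1}(n)$, and fix $\tau\in T$. The open subgroup $\Gamma_0$ acts properly on $N_0$. This action is also cocompact. Indeed, take a compact set $Z$ with $\Gamma Z=N$. If $x=gz\in N_0$ with $z\in Z$, then $\ell(g)=-\lambda(z)$ is bounded, and $x\in\Gamma_0\tau^{\ell(g)}Z$.

Choose a continuous compactly supported function $\chi_0\ge0$ on $N_0$ that is positive somewhere on each $\Gamma_0$-orbit. Dividing it by the invariant function $x\mapsto\int_{\Gamma_0}\chi_0(g^{-1}x)\,dg$, we obtain a function $\chi$ of the same kind with $\int_{\Gamma_0}\chi(g^{-1}x)\,dg=1$ for all $x\in N_0$. As $\Gamma_n=\tau^n\Gamma_0$, it follows that
\[
\int_{\Gamma_n}\chi(g^{-1}x)\,dg=1\qquad\text{for all }x\in N_n .
\]
Let $\kappa:=\int_{N_0}\chi\,d\leb>0$, and define
\[
f_n(x):=\int_{T^n}\chi(g^{-1}x)\,dg\qquad\text{for }x\in N_n .
\]
Then $0\le f_n\le1$ and, by Fubini's theorem, $\int_{N_n}f_n\,d\leb=\kappa\vol(T^n)$.

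If $\chi(g^{-1}x)>0$, then $x=p(g)\cdot z$ for some $z$ in a fixed compact set. So, by \eqref{eq:two-laws}, we can choose $M$ in Theorem~\ref{t:saturation} large enough that
\begin{equation}\label{eq:close}
\dist(x,p(g))\le M\omega(n)\quad\text{whenever }\chi(g^{-1}x)>0\text{ and either }g\in T^n\text{ or }x\in\cC_n .
\end{equation}

\medskip
\emph{Step 2: trapping $f_n$.}
Put $\rho:=2M\omega(n)$ and $\mu:=\lambda(y)$, and let $n$ be so large that $\mu\rho<n$.

Suppose that $x\in\cC_{n-\mu\rho}*\delta_\rho y$. Then $x\in\cC_n$, and the ball of radius $\rho$ about $x$ lies in $\cC*\delta_\rho(y*U)\subseteq\cC$. By \eqref{eq:close} and Theorem~\ref{t:saturation}(b), every $g\in\Gamma_n$ with $\chi(g^{-1}x)>0$ belongs to $T^n$. Hence $f_n(x)=1$.

Suppose instead that $f_n(x)>0$. By \eqref{eq:close} and Theorem~\ref{t:saturation}(a), we have $x\in\cC*\delta_\rho U$. So $x*\delta_\rho y\in\cC*\delta_\rho(U*y)\subseteq\cC$, which means that $x\in\cC_{n+\mu\rho}*(-\delta_\rho y)$.

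Integrating $f_n$, we conclude that
\[
(n-\mu\rho)^{D-1}\leb(\cC_1)\le\kappa\vol(T^n)\le(n+\mu\rho)^{D-1}\leb(\cC_1).
\]
With $c:=\leb(\cC_1)/\kappa$, this gives
\[
\vol(\Omega^n)=cn^{D-1}\big(1+O(\omega(n)/n)\big).
\]
The bounds on $\omega$ now yield (a), (b) and (c), with the exponent $D-1=d(\Gamma)-1$.

\medskip
\emph{Step 3: the exponent.}
The group $\Gamma$ is open in $H\times\Z$ and projects onto $H$. If this projection is injective, then $\Gamma$ is the graph of a continuous homomorphism $H\to\Z$ equal to $1$ on $\Omega$, and $d(\Gamma)=d(H)$. Otherwise, $\Gamma$ contains $(e,m)$ for some $m\neq0$, so there is no such homomorphism. In that case $\Gamma$ has finite index in $H\times\Z$, and $d(\Gamma)=d(H)+1$. In both cases, $D-1=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:semigroups}]
We may assume that $S$ is infinite. By Grigorchuk's theorem~\cite{Gri88}, $S$ embeds in its group of fractions $G$, which is virtually nilpotent with $d(G)=d\ge1$. Let $A$ be the given generating set and put $\Omega:=A\cup\{e\}$. Then $\Omega$ generates $G$ as a group, and $\gamma(n)$ differs from $\abs{\Omega^n}$ by at most $1$. Since $e\in\Omega$, no homomorphism is equal to $1$ on $\Omega$. The result follows from Theorem~\ref{t:main}(b).
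\end{proof}

\section{Digraphs and ergodic averages}\label{s:applications}

Our first application uses Theorem~\ref{t:main} for groups that need not be discrete.

\begin{Corollary}\label{c:digraphs}
Let $X$ be a locally finite vertex-transitive digraph whose underlying graph is connected and has polynomial growth of degree $d$. Then the number of vertices that can be reached from a given vertex by a directed path of length at most $n$ is asymptotic to $cn^d$, for some $c>0$.
\end{Corollary}

\begin{proof}
Fix a vertex $o$. The group $G:=\Aut(X)$ is locally compact, and we normalise its Haar measure so that the stabiliser of $o$ has measure $1$. Let $\Omega$ be the compact open set of all $g\in G$ such that $go$ is $o$ or an out-neighbour of $o$. Then $\vol(\Omega^n)$ is the number of vertices in question. Likewise, $\vol((\Omega\cup\Omega^{-1})^n)$ is the size of a ball of radius $n$ in the underlying graph. So $\Omega$ generates $G$ as a group, and $G$ has polynomial growth with $d(G)=d$. As $e\in\Omega$, Theorem~\ref{t:main}(a) gives the result.
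\end{proof}

For symmetric sets, the second application is due to Tessera~\cite{Tes07} and Breuillard~\cite{Bre14}.

\begin{Corollary}\label{c:ergodic}
Let $G$ be a second countable locally compact group of polynomial growth. Let $\Omega$ be a compact set of positive measure that contains $e$ and generates $G$ as a group. Then $(\Omega^n)$ is a F{\o}lner sequence. For every measure-preserving action of $G$ on a standard probability space, and every integrable function $f$ on that space, the averages
\[
\frac1{\vol(\Omega^n)}\int_{\Omega^n}f(gx)\,dg
\]
converge almost everywhere to the conditional expectation of $f$ on the invariant sets.
\end{Corollary}

\begin{proof}
Let $Q\subseteq G$ be a compact set containing $e$. Apply Lemma~\ref{l:ore} to $\Omega^{-1}$, for which $\Gamma=G\times\Z$, and to the compact set $Q^{-1}\times\{0\}$. This gives $a\in G$ and $m\ge0$ with $Q\subseteq a\Omega^m$. By Theorem~\ref{t:main},
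\[
\vol(Q\Omega^n)\le\vol(\Omega^{n+m})=(1+o(1))\vol(\Omega^n),
\]
which is the F{\o}lner property. Moreover, $\bigcup_{j<n}\Omega^{-j}\Omega^n\subseteq(\Omega\cup\Omega^{-1})^{2n}$ has measure $O(n^{d(G)})=O(\vol(\Omega^n))$. So the sequence is tempered, and the pointwise ergodic theorem for tempered F{\o}lner sequences~\cite{Lin01} applies.
\end{proof}

\section{One-sided cancellation}\label{s:one-sided}

We now show that Theorem~\ref{t:semigroups} fails if either cancellation law is dropped. By passing to the opposite semigroup, it suffices to consider one side.

\begin{Proposition}\label{p:one-sided}
There is a right-cancellative semigroup with three generators whose growth function satisfies $\gamma(n)\asymp n^8$, but for which $\gamma(n)/n^8$ does not converge.
\end{Proposition}

\begin{proof}
Let $M$ be the monoid of triples $(i,j,k)\in\N^3$ with $k\le ij$, under the product
\[
(i,j,k)(i',j',k')=(i+i',\,j+j',\,k+k'+ji').
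\]
This is the submonoid of the Heisenberg group generated by $x=(1,0,0)$ and $y=(0,1,0)$. The element $u=(i,j,k)$ has length $\ell(u)=i+j$, and there are $q^3/6+O(q)$ elements of length $q\geq 1$.

Let $f\colon\N\to\N$ satisfy $f(0)=0$ and $f(j+1)-f(j)\in\{0,1\}$. The set $I:=\{(i,j,k)\in M\mid k>f(j)\}$ is a left ideal. Indeed, left multiplication by $x$ fixes $j$ and $k$. Left multiplication by $y$ adds $1$ to $j$ and $i$ to $k$, and $i\ge1$ on $I$. Put $X:=M\setminus I$. Collapsing $I$ to a point $\infty$, we get a left action of $M$ on $X\cup\{\infty\}$.

Extend the product of $M$ to the disjoint union of $M$ and $(X\cup\{\infty\})\times M\times\Z_{>0}$ by
\begin{gather*}
u(\xi,w,m):=(u\xi,uw,m),\qquad(\xi,w,m)u:=(\xi,wu,m),\\
(\xi,w,m)(\xi',w',m'):=(\xi,ww',m+m').
\end{gather*}
This product is associative. The map given by $u\mapsto(u,0)$ and $(\xi,w,m)\mapsto(w,m)$ is a homomorphism to the cancellative monoid $M\times\N$, and right multiplication does not change the label $\xi$. So the semigroup is right-cancellative. Let $S$ be its subsemigroup generated by $x$, $y$ and $z:=(e,e,1)$.

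A product of generators that contains $z$ exactly $m\ge1$ times equals $(\xi,uw,m)$. Here $u$ is the product of the letters before the first $z$, $\xi$ is its image in $X\cup\{\infty\}$, and $w$ is the product of the later letters other than $z$. Its length is $\ell(u)+\ell(w)+m$. The elements of length at most $n$ that lie in $M$ or have label $\infty$ number $O(n^5)$. Hence
\[
\gamma(n)=\sum_{q=0}^n\xi_q\,\beta_{n-q}+O(n^5),
\]
where $\xi_q$ counts the elements of $X$ of length $q$, and $\beta_q$ counts the pairs $(w,m)$ with $m\ge1$ and $\ell(w)+m\le q$. Since $f(j)\le j$, we have
\[
\xi_q=1+\sum_{j<q}(f(j)+1)\qquad\text{and}\qquad\beta_q=\frac{q^5}{120}+O(q^4).
\]

Choose $f$ so that, between $l!$ and $(l+1)!$, it increases at every step when $l$ is even and at every second step when $l$ is odd. Then $f(j)\asymp j$, so $\gamma(n)\asymp n^8$. For $n=(l+1)!$ we have $f(j)=\theta j+o(n)$ uniformly for $j\le n$, where $\theta=1$ if $l$ is even and $\theta=\frac12$ if $l$ is odd. Along these two subsequences,
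\[
\frac{\gamma(n)}{n^8}\longrightarrow\int_0^1\frac{\theta t^2}{2}\cdot\frac{(1-t)^5}{120}\,dt=\frac{\theta}{8!}\,.\qedhere
\]
\end{proof}

We close with a question about exact counting. Duchin and Shapiro~\cite{DS19} proved that the discrete Heisenberg group has a rational growth series for every finite symmetric generating set.

\begin{Question}
Does every finitely generated subsemigroup of the discrete Heisenberg group have a rational growth series, for every finite generating set?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Bas72}
Hyman Bass.
\newblock The degree of polynomial growth of finitely generated nilpotent groups.
\newblock {\em Proc. London Math. Soc.}, 25:603--614, 1972.

\bibitem{BCM24}
Corentin Bodart, Laura Ciobanu, and George Metcalfe.
\newblock Ordering groups and the Identity Problem.
\newblock arXiv preprint, 2024.

\bibitem{Bre14}
Emmanuel Breuillard.
\newblock Geometry of locally compact groups of polynomial growth and shape of large balls.
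\newblock {\em Groups Geom. Dyn.}, 8:669--732, 2014.

\bibitem{BLD13}
Emmanuel Breuillard and Enrico Le Donne.
\newblock On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 110:19220--19226, 2013.

\bibitem{CH16}
Yves Cornulier and Pierre de la Harpe.
\newblock {\em Metric Geometry of Locally Compact Groups}.
\newblock European Mathematical Society, 2016.

\bibitem{Dek96}
Karel Dekimpe.
\newblock {\em Almost-Bieberbach Groups: Affine and Polynomial Structures}, volume 1639 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1996.

\bibitem{DS19}
Moon Duchin and Michael Shapiro.
\newblock The Heisenberg group is pan-rational.
\newblock {\em Adv. Math.}, 346:219--263, 2019.

\bibitem{Gia17}
V.~Gianella.
\newblock {\em On the asymptotics of the growth of nilpotent groups}.
\newblock PhD thesis, ETH Z\"urich, 2017.

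\bibitem{Gri88}
Rostislav Grigorchuk.
\newblock Semigroups with cancellations of polynomial growth.
\newblock {\em Mat. Zametki}, 43:305--319, 1988.

\bibitem{Gri14}
Rostislav Grigorchuk.
\newblock Milnor's problem on the growth of groups and its consequences.
\newblock In {\em Frontiers in Complex Dynamics}, pages 705--773. Princeton University Press, 2014.
\newblock Numbering as in \url{https://arxiv.org/abs/1111.0512}.

\bibitem{Gro81}
Mikhael Gromov.
\newblock Groups of polynomial growth and expanding maps.
\newblock {\em Publ. Math. IH\'ES}, 53:53--73, 1981.

\bibitem{Gui73}
Yves Guivarc'h.
\newblock Croissance polynomiale et p\'eriodes des fonctions harmoniques.
\newblock {\em Bull. Soc. Math. France}, 101:333--379, 1973.

\bibitem{KK12}
Kiumars Kaveh and Askold Khovanskii.
\newblock Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory.
\newblock {\em Ann. of Math.}, 176:925--978, 2012.

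\bibitem{Kho92}
Askold Khovanskii.
\newblock Newton polyhedron, Hilbert polynomial, and sums of finite sets.
\newblock {\em Funct. Anal. Appl.}, 26:276--281, 1992.

\bibitem{Kre74}
Arthur Krener.
\newblock A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems.
\newblock {\em SIAM J. Control}, 12:43--52, 1974.

\bibitem{Lin01}
Elon Lindenstrauss.
\newblock Pointwise theorems for amenable groups.
\newblock {\em Invent. Math.}, 146:259--295, 2001.

\bibitem{Los20}
Viktor Losert.
\newblock On the structure of groups with polynomial growth III.
\newblock {\em J. Algebra}, 554:1--40, 2020.

\bibitem{Pan83}
Pierre Pansu.
\newblock Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es.
\newblock {\em Ergodic Theory Dynam. Systems}, 3:415--445, 1983.

\bibitem{Sha24}
Doron Shafrir.
\newblock A saturation theorem for submonoids of nilpotent groups and the Identity Problem, 2024.
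\newblock Preprint at \url{https://arxiv.org/abs/2402.07337}.

\bibitem{Sto98}
Michael Stoll.
\newblock On the asymptotics of the growth of 2-step nilpotent groups.
\newblock {\em J. London Math. Soc.}, 58:38--48, 1998.

\bibitem{Tes07}
Romain Tessera.
\newblock Volume of spheres in doubling metric measured spaces and in groups of polynomial growth.
\newblock {\em Bull. Soc. Math. France}, 135:47--64, 2007.

\bibitem{TT24}
Romain Tessera and Matthew Tointon.
\newblock Balls in groups: volume, structure and growth, 2024.
\newblock Preprint at \url{https://arxiv.org/abs/2403.02485}.

\bibitem{Tij80}
Robert Tijdeman.
\newblock The chairman assignment problem.
\newblock {\em Discrete Math.}, 32:323--330, 1980.

\end{thebibliography}

\end{document}
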